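# Fréchet differentiability and strong subdifferentiability of the norm in Lipschitz-free spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give metric characterisations of the points at which the norm of a Lipschitz-free space is Gâteaux differentiable, Fréchet differentiable, or strongly subdifferentiable. There is no restriction on the metric space or on the element. This extends the theorem of Aliaga and Rueda Zoca on finitely supported elements and answers their question on infinitely supported ones. Every point of strong subdifferentiability turns out to be a convex series of molecules, and to be finitely supported if the metric space is proper. We also remove the finite support hypothesis from their theorem on projective tensor products.

## 1. Introduction

Let $(M,d)$ be a complete metric space with base point $0$. Completeness costs nothing, since completing $M$ does not change the real Lipschitz-free space $\mathcal F(M)$. Write $\|\cdot\|_L$ for the Lipschitz constant and $B$ for the set of all 1-Lipschitz functions $M\to\mathbb R$. An element $\mu\in\mathcal F(M)$ acts on every Lipschitz function by $\mu(f)=\mu(f-f(0))$. Put
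$$m_{xy}=\frac{\delta_x-\delta_y}{d(x,y)},\qquad [s,t]_\varepsilon=\{z: d(s,z)+d(z,t)<d(s,t)+\varepsilon\}.$$

Throughout, $\mu\in\mathcal F(M)$ has norm one, and
$$D=\{f\in B:\mu(f)=1\},\qquad S=\operatorname{supp}\mu\cup\{0\}.$$
We call $\mu$ a *convex series* if $\mu=\sum_n\lambda_nm_{x_ny_n}$, a finite or infinite sum with $\lambda_n>0$ and $\sum_n\lambda_n=1$.

The norm is *strongly subdifferentiable* (SSD) at $\mu$ if $\lim_{t\downarrow0}(\|\mu+t\nu\|-1)/t$ exists uniformly for $\|\nu\|\le1$. By [FP, Theorem 1.2], this is equivalent to:

> for every $\varepsilon>0$ there is $\delta>0$ such that each $g\in B$ with $\mu(g)>1-\delta$ satisfies $\|g-h\|_L\le\varepsilon$ for some $h\in D$.

The element $\mu$ is a Gâteaux point if and only if $D$ consists of one function up to constants. It is a Fréchet point if and only if it is both a Gâteaux point and an SSD point.

### Previous results

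* Fréchet points exist only if $M$ is bounded and uniformly discrete [BLR]. For such $M$, Aliaga and Rueda Zoca [ARZ, Theorem 3.5], extending [PRZ, Theorem 4.3], proved that *finitely supported* Gâteaux points are Fréchet points and described them metrically.
* They also characterised the Gâteaux points *among convex series* [ARZ, Theorem 3.1]. For infinitely supported Fréchet points they found a necessary condition [ARZ, Proposition 3.6] and asked for a characterisation (their Question 1).
* Their Question 2 is settled by Aliaga, Pernecká and Smith [APS]: if $M$ is uniformly discrete, every norm-one element is a convex series.
* Basu and Seal [BS] used a related covering condition to characterise the spaces $M$ for which the norm is nonrough.
* Cobollo, Dantas, Hájek and Jung [CDHJ] gave sufficient conditions for SSD points. A molecule $m_{xy}$ is one if $[x,y]_\varepsilon=\{x,y\}$ for some $\varepsilon>0$. Every finitely supported element is one if the metric arises from another metric by adding a constant $\gamma>0$ to all nonzero distances.

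### New results

Define
$$\rho(a,b)=\max_{f\in D}\,(f(a)-f(b)).$$
This quantity can be computed from distances. If $\mu=\sum_n\lambda_nm_{x_ny_n}$ is a convex series, then
$$\rho(a,b)=\inf\Big\{d(a,y_{n_1})+d(x_{n_1},y_{n_2})+\dots+d(x_{n_k},b)-\sum_{i=1}^k d(x_{n_i},y_{n_i})\Big\}.\tag{1}$$
The infimum is over all finite sequences of indices, the empty one contributing $d(a,b)$. Proposition 2 proves (1) and gives a metric formula for arbitrary $\mu$.

Call $(s,t)$ *tight* if $\rho(t,s)=-d(s,t)$. Pairs $(s,s)$ are tight. Consider two conditions.

**(Cov)** For every $\varepsilon>0$, the set $S$ is covered by finitely many sets $[s,t]_\varepsilon$ with $(s,t)\in S\times S$ tight.

**(Flex)** For every $\varepsilon\in(0,1)$ there is $r>0$ such that, for all $k$ and all $u_1,v_1,\dots,u_k,v_k\in M$,
$$T:=\min_{\pi}\sum_{i=1}^k d(u_i,v_{\pi(i)})\le r\quad\Longrightarrow\quad\sum_{i=1}^k\rho(u_i,v_i)\ge(1-\varepsilon)T,$$
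where $\pi$ runs over the permutations of $\{1,\dots,k\}$.

**Theorem A.** *The norm is SSD at $\mu$ if and only if (Cov) and (Flex) hold. In that case $S$ is bounded, and $\mu$ is a convex series $\sum_n\lambda_nm_{x_ny_n}$ with $x_n,y_n\in S$ and*
$$\inf_n d(x_n,y_n)>0,\qquad \inf_{n\ne k}\big(d(x_n,x_k)+d(y_n,y_k)\big)>0.$$
*In particular:*

1. *If $M$ is uniformly discrete, $\mu$ is an SSD point if and only if (Cov) holds. Hence all finitely supported norm-one elements are SSD points, and SSD points are dense in the sphere.*
2. *If $M$ is proper, $\mu$ is an SSD point if and only if it is finitely supported and (Flex) holds.*

**Theorem B.**

1. *$\mu$ is a Gâteaux point if and only if $\rho(a,b)+\rho(b,a)=0$ for all $a,b\in M$.*
2. *$\mu$ is a Fréchet point if and only if, in addition, $M$ is uniformly discrete and (Cov) holds.*
3. *Let $M$ be uniformly discrete and let $\mu$ be a Gâteaux point with derivative $f$. Then $\mu$ is a Fréchet point if and only if, for every $\varepsilon>0$, its support is covered by finitely many sets $[s,t]_\varepsilon$ with $s,t\in M$ and $f(s)-f(t)=d(s,t)$.*

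Together with (1), this answers Question 1 of [ARZ]. For finite support the covering condition is trivial, and we recover the equivalence of Gâteaux and Fréchet differentiability in [ARZ, Theorem 3.5].

**Theorem C.** *Let $\mu$ be any Fréchet point of $\mathcal F(M)$, and let $x$ be a norm-one Gâteaux (respectively, Fréchet) point of a Banach space $X$. Then $\mu\otimes x$ is a Gâteaux (respectively, Fréchet) point of $\mathcal F(M)\widehat\otimes_\pi X$.*

For finitely supported $\mu$ this is [ARZ, Theorem 4.1].

## 2. Norming functions and the covering condition

We use the following facts on supports [APPP]. The support of $\mu$ is the smallest closed set $K$ with $\mu\in\overline{\operatorname{span}}\{\delta_p:p\in K\}$, and it is separable. Every neighbourhood of a point of $\operatorname{supp}\mu$ contains the support of a Lipschitz function $u$ with $\mu(u)\ne0$.

Thus $\mu(u)$ depends only on $u|_S$, and McShane's extension theorem gives $|\mu(u)|\le\|u|_S\|_L$. Approximating $\mu$ by finitely supported elements gives:

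**(F1)** For each $\delta>0$ there are a finite $F\subset S$ containing $0$ and a number $\tau>0$ such that $|\mu(f)-\mu(g)|<\delta$ whenever $f,g\in B$ and $\max_F|f-g|\le\tau$.

Weak\* compactness shows that the maximum defining $\rho$ exists, and gives:

**(F2)** If $g_n\in B$ and $\mu(g_n)\to1$, then $\limsup_n(g_n(a)-g_n(b))\le\rho(a,b)$ for all $a,b$.

Put
$$e(a,b)=d(a,b)+\rho(b,a)=\max_{f\in D}\big(d(a,b)-f(a)+f(b)\big),\qquad \sigma(a,b)=\rho(a,b)+\rho(b,a).$$
Each of $\rho,e,\sigma$ satisfies the triangle inequality, and $\sigma$ is a pseudometric. We have $|\rho|\le d$ and $0\le\sigma\le e\le2d$. A pair $(s,t)$ is tight exactly when $e(s,t)=0$. The triangle inequality for $\rho$ gives
$$\max\{e(s,z),e(z,t)\}\le d(s,z)+d(z,t)+\rho(t,s)\le e(s,z)+e(z,t).\tag{2}$$

The next lemma is the classical argument behind Rockafellar's theorem on cyclical monotonicity; compare [ARZ, Lemma 2.2]. Consider a directed graph with real weights on its arcs and at least one arc from each vertex to each other vertex. Parallel arcs are allowed. A *potential* is a real function $w$ on the vertices such that $w(x)-w(y)$ is at most the weight of every arc $x\to y$. Let $W(a,b)$ be the infimum of the weights of finite walks from $a$ to $b$, empty walks included.

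**Lemma 1.** *If no closed walk has negative weight, then each $W(\cdot,b)$ is a potential, and $W(a,b)$ is the maximum of $w(a)-w(b)$ over all potentials. Otherwise there is no potential and $W\equiv-\infty$.*

*Proof.* Summing along a walk gives $w(a)-w(b)\le W(a,b)$ for every potential. A negative closed walk can be inserted repeatedly into a walk from $a$ to $b$, which gives $W\equiv-\infty$. If there is none, then $W(b,b)=0$, and $W(a,b)$ is at least minus the weight of any arc $b\to a$. So $W$ is finite. Prefixing an arc to a walk shows that $W(\cdot,b)$ is a potential. ∎

For $E\subset M\times M$ and $0\le\theta\le1$, define
$$\rho_{E,\theta}(a,b)=\inf\Big\{d(a,y_1)+d(x_1,y_2)+\dots+d(x_k,b)-\theta\sum_{i=1}^kd(x_i,y_i):\ k\ge0,\ (x_i,y_i)\in E\Big\}.$$
This is $W$ for the graph with all arcs $x\to y$ of weight $d(x,y)$ and, for each $(x,y)\in E$, an arc $y\to x$ of weight $-\theta d(x,y)$. With $\sup\emptyset=-\infty$, Lemma 1 gives
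$$\rho_{E,\theta}(a,b)=\sup\{g(a)-g(b): g\in B,\ g(x)-g(y)\ge\theta d(x,y)\text{ for all }(x,y)\in E\}.\tag{3}$$

**Proposition 2.** *Formula (1) holds for convex series. For arbitrary $\mu$, choose any finite convex combinations of molecules $\mu_n$ with $\|\mu-\mu_n\|\le n^{-2}$. Let $\mathcal E_n$ consist of the sets of pairs occurring in $\mu_n$ whose coefficients sum to at least $1-1/n$. Then*
$$\rho(a,b)=\lim_{n\to\infty}\ \max_{E\in\mathcal E_n}\rho_{E,\,1-1/n}(a,b).$$

*Proof.* For a convex series, $D$ consists of the $f\in B$ with $m_{x_ny_n}(f)=1$ for all $n$. So (1) follows from (3).

In general, let $f\in D$. Since $\mu_n(f)\ge1-n^{-2}$, Markov's inequality shows that the pairs of $\mu_n$ with $m_{xy}(f)\ge1-1/n$ form a member of $\mathcal E_n$. By (3), the maximum is at least $\rho(a,b)$.

Conversely, if $g$ is admissible in (3) for some $E\in\mathcal E_n$ and $\theta=1-1/n$, then
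$$\mu(g)\ge(1-1/n)^2-1/n-n^{-2}=1-3/n.$$
Now apply (F2). ∎

The inequalities given by $\rho$ determine $D$. Ford [Fo] gives an analogous description of Kantorovich potentials on $\mathbb R^n$.

**Lemma 3.** *The set $D$ is closed under finite maxima and minima. A function $h\in B$ belongs to $D$ if and only if $h(x)-h(y)\le\rho(x,y)$ for all $x,y\in S$. In particular, $\rho(\cdot,b)\in D$ for every $b$.*

*Proof.* The first claim follows from $\mu(f\vee g)+\mu(f\wedge g)=\mu(f)+\mu(g)$. The inequalities are clearly necessary. If $h$ satisfies them, choose for $x,y\in S$ a function $f_{xy}\in D$ with $f_{xy}(y)=h(y)$ and $f_{xy}(x)\ge h(x)$. For finite $F\subset S$, the function $\min_{y\in F}\max_{x\in F}f_{xy}\in D$ agrees with $h$ on $F$. By (F1), $\mu(h)=1$. ∎

The next lemma upgrades an approximate covering condition to a compactness property.

**Lemma 4.** *The following are equivalent, and they imply that $S$ is bounded.*

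(i) *(Cov) holds.*

(ii) *For every $\varepsilon>0$ there is a finite $F\subset S$ such that each $z\in S$ satisfies $e(s,z)<\varepsilon$ and $e(z,t)<\varepsilon$ for some $s,t\in F$.*

(iii) *Every sequence in $S$ has a subsequence $(z_n)$ with $e(s,z_n)\to0$ and $e(z_n,t)\to0$ for some fixed $s,t\in S$.*

*Proof.* By (2), (i) implies (ii), and (ii) implies that $S$ is bounded.

(ii)⇒(iii). The functions $e(\cdot,z_n)$ are 2-Lipschitz and uniformly bounded on the separable set $S$. Passing to a subsequence, assume that $\psi(s)=\lim_ne(s,z_n)$ exists for all $s\in S$. Then $\psi$ is continuous and $\psi(a)\le e(a,s)+\psi(s)$. Also $\inf\psi=0$, by (ii) and the pigeonhole principle.

Fix $f\in D$ and put
$$\Lambda(\varepsilon)=\sup\{f(s):s\in S,\ \psi(s)<\varepsilon\},\qquad\Lambda=\lim_{\varepsilon\downarrow0}\Lambda(\varepsilon)\in\mathbb R.$$
Choose $s_k\in S$ with $\psi(s_k)\to0$ and $f(s_k)\to\Lambda$. Given $\varepsilon$, take $F$ from (ii), and for each $k$ take $a_k\in F$ with $e(a_k,s_k)<\varepsilon$. For large $k$ we have $\psi(a_k)<2\varepsilon$, and hence
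$$d(a_k,s_k)\le e(a_k,s_k)+f(a_k)-f(s_k)\le\Lambda(2\varepsilon)-\Lambda+2\varepsilon.$$
The right side tends to $0$ with $\varepsilon$, so $\{s_k\}$ is totally bounded for $d$. By completeness, $(s_k)$ has a cluster point $s\in S$, and $\psi(s)=0$. To obtain $t$, repeat the argument for $-\mu$, which interchanges the two variables of $e$.

(iii)⇒(i). Let $(s_j,t_j)$ be a dense sequence in the set of tight pairs in $S\times S$. If (Cov) fails for $\varepsilon$, choose $z_n\in S\setminus\bigcup_{j\le n}[s_j,t_j]_\varepsilon$, and take a subsequence and $s,t$ as in (iii). Then $e(s,t)=0$, and (2) gives $d(s,z_n)+d(z_n,t)\to d(s,t)$. If $(s_j,t_j)$ is close enough to $(s,t)$, the subsequence eventually lies in $[s_j,t_j]_\varepsilon$. This is a contradiction. ∎

## 3. Necessity of the two conditions

Assume that $\mu$ is an SSD point. Combining the criterion of [FP] with (F1) gives:

**(∗)** For each $\varepsilon>0$ there are a finite $F\subset S$ containing $0$ and a number $\tau>0$ with this property: if $g\in B$, $f\in D$ and $\max_F|g-f|\le\tau$, then $\|g-h\|_L\le\varepsilon$ for some $h\in D$.

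We also need a way to exclude points from the support.

**Observation.** Let $U$ be open, $h\in D$ and $\theta<1$. If $|h(x)-h(y)|\le\theta d(x,y)$ for all $x\in U\cap S$ and $y\in S$, then $U\cap\operatorname{supp}\mu=\emptyset$.

Indeed, if $u$ is Lipschitz and supported in $U$, then $h\pm tu$ are 1-Lipschitz on $S$ for small $t>0$. Thus $1\pm t\mu(u)\le1$, and $\mu(u)=0$.

**The support is bounded.** Take $F$ from (∗) for $1/4$, and $R>0$ with $d(p,0)\le R$ for $p\in F$. Let $f\in D$ with $f(0)=0$, and put
$$\varphi=(2R-d(\cdot,0))^+,\qquad g=(f\wedge\varphi)\vee(-\varphi).$$
Then $g\in B$ and $g=f$ on $F$, so some $h\in D$ has $\|g-h\|_L\le1/4$.

Suppose $d(x,0)>6R$. Then $g(x)=0$. For any $y$, either $g(y)=0$, or $d(y,0)<2R$ and $|g(y)|\le2R\le d(x,y)/2$. Thus $|h(x)-h(y)|\le\frac34d(x,y)$. By the Observation, $S$ is bounded.

**(Cov) holds.** Let $\Delta=\operatorname{diam}S$, $0<\varepsilon<\Delta$ and $\kappa=\varepsilon/(4\Delta)$. Take $F$ from (∗) for $\kappa/2$. By (2) and Lemma 4, it suffices to rule out a point $z\in S$ with
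$$d(s,z)+d(z,t)+\rho(t,s)\ge\varepsilon\quad\text{for all }s,t\in F.\tag{4}$$
Such a point is not in $F$, so it lies in $\operatorname{supp}\mu$. By Lemma 3,
$$f(x)=\min_{s\in F}\big(\rho(x,s)+d(s,z)\big)-\varepsilon/2$$
defines a member of $D$. For $t\in F$ we have $|f(t)|\le d(t,z)-\varepsilon/2$. The upper bound on $f(t)$ comes from taking $s=t$, and the lower bound from (4).

Put $\varphi=(d(\cdot,z)-\varepsilon/2)^+$ and $g=(f\wedge\varphi)\vee(-\varphi)$. Then $g\in B$ and $g=f$ on $F$. For $x,y\in S$ with $d(x,z)<\varepsilon/4$,
$$|g(x)-g(y)|\le\varphi(y)\le(d(x,y)-\varepsilon/4)^+\le(1-\kappa)d(x,y).$$
By (∗), some $h\in D$ satisfies the same estimate with constant $1-\kappa/2$. The Observation gives $z\notin\operatorname{supp}\mu$, a contradiction.

**(Flex) holds.** Take $\tau$ from (∗) for $\varepsilon$ and put $r=\tau/2$. Let $u_i,v_i$ have $T\le r$. Let $\pi$ attain the minimum, and put $E=\{(u_i,v_{\pi(i)}):i\le k\}$.

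By finite Kantorovich duality and Birkhoff's theorem, $T=\|\sum_i(\delta_{u_i}-\delta_{v_i})\|$. A function in $B$ norming this element is a potential for the graph defining $W=\rho_{E,1}$. So that graph has no negative closed walks, and $W$ can be computed from walks that use each arc at most once. Consequently $d-2T\le W\le d$.

Fix $f\in D$ and put
$$g(x)=\inf_{y\in M}\big(W(x,y)+f(y)\big).$$
Then $f-2T\le g\le f$. As a finite-valued infimum of potentials, $g$ is a potential. Thus $g\in B$ and $\sum_i(g(u_i)-g(v_i))=T$. By (∗) there is $h\in D$ with $\|g-h\|_L\le\varepsilon$, and
$$\sum_i\rho(u_i,v_i)\ge\sum_i(h(u_i)-h(v_i))\ge(1-\varepsilon)T.$$

## 4. The structure forced by the two conditions

**Proposition 5.** *Assume (Cov) and (Flex). Then $\mu$ is a convex series as described in Theorem A. Moreover, for every $\gamma>0$ there is a finite partition $S=C_1\cup\dots\cup C_N$ with*
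$$\sum_{j=1}^N\operatorname{diam}_\sigma C_j\le\gamma.$$

Here and in Section 5 we use graphs in which some arcs are called *gaps*. For a walk $P$, let $\ell(P)$ be the sum of $d(x,y)$ over its gaps $x\to y$. If $P$ is closed and its other arcs are $u_i\to v_i$, in order, then matching $u_{i+1}$ with $v_i$ cyclically gives
$$T=\min_\pi\sum_id(u_i,v_{\pi(i)})\le\ell(P).\tag{5}$$

*Proof.* Fix $r>0$ such that the implication in (Flex) holds with $\varepsilon=1/2$ whenever $T\le2r$. Let $\Gamma$ be the set of tight pairs $(s,t)\in S\times S$ with $s\ne t$.

**Step 1: $\Gamma$ is uniformly separated.** If $(s,t)\in\Gamma$, then $\rho(t,s)<0$, so $d(s,t)>2r$.

Suppose that distinct $(s,t),(s',t')\in\Gamma$ have $q=d(s,s')+d(t,t')\le2r$. Apply (Flex) to the two pairs $(s,t)$ and $(t',s')$, for which $T=q$. It gives $d(s,t)-d(s',t')\ge q/2>0$. By symmetry $d(s',t')-d(s,t)>0$, which is absurd. So $q>2r$. Since $S$ is separable, $\Gamma$ is countable.

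**Step 2: there are $f_0\in D$ and $\theta<1$ such that**
$$|f_0(x)-f_0(y)|\le\theta d(x,y)\quad\text{whenever }x,y\in S\text{ and }d(x,y)\le r.\tag{6}$$

Consider the graph on $S$ with a *$\rho$-arc* $x\to y$ for all $x,y$, and a gap $x\to y$ whenever $d(x,y)\le r$. Let $\rho(P)$ be the sum of $\rho$ over the $\rho$-arcs of $P$. Fix $f\in D$, and define the excess of a walk from $a$ to $b$ by
$$\operatorname{ex}(P)=\rho(P)+\ell(P)-f(a)+f(b).$$
It is additive under concatenation and nonnegative on every arc.

Every closed walk satisfies
$$\operatorname{ex}(P)\ge\min\{\ell(P),r\}.\tag{7}$$
Indeed, if $\ell(P)\le2r$, then $\rho(P)\ge0$ by (5) and (Flex). Otherwise, turn gaps into $\rho$-arcs one at a time until $\ell\in(r,2r]$. This does not increase the excess.

An arbitrary walk from $a$ to $b$ can be closed by the $\rho$-arc $b\to a$, whose excess is at most $\sigma(a,b)$. Hence
$$\operatorname{ex}(P)\ge\min\{\ell(P),r\}-\sigma(a,b).\tag{8}$$

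By Lemma 4(ii) and $\sigma\le e$, we can cover $S$ by finitely many sets of $\sigma$-diameter at most $r/2$, say $n$ of them. A walk with $\ell(P)\ge2nr$ begins with $n$ consecutive subwalks, each with $\ell\in[r,2r)$. Two of their $n+1$ endpoints lie in the same covering set. Applying (8) between those two endpoints gives $\operatorname{ex}(P)\ge r/2$.

Now let $P$ be closed. If $\ell(P)\ge3nr$, then $P$ contains $\lfloor\ell(P)/(3nr)\rfloor\ge\ell(P)/(6nr)$ consecutive subwalks with $\ell\in[2nr,3nr)$. So $\operatorname{ex}(P)\ge\ell(P)/(12n)$. If $\ell(P)<3nr$, the same bound follows from (7).

With $\theta=1-1/(12n)$, we have shown that $\rho(P)+\theta\ell(P)\ge0$ for every closed walk. Give $\rho$-arcs the weight $\rho$ and gaps the weight $\theta d$. Lemma 1 provides a potential on $S$, which is 1-Lipschitz. Any extension $f_0\in B$ of it satisfies (6), and lies in $D$ by Lemma 3.

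**Step 3: $\mu$ is given by a finite measure on $S$.** Let $u$ be Lipschitz on the bounded set $S$. By (6), for small $t>0$ the function $f_0+tu$ has Lipschitz constant at most $1+2t\|u\|_\infty/r$ on $S$. Therefore $\mu(u)\le2\|u\|_\infty/r$.

Let $V$ be the norm of $\mu$ as a functional on $(\operatorname{Lip}(S),\|\cdot\|_\infty)$. By the Hahn–Banach and Riesz theorems, $\mu$ is represented by a signed Radon measure $\nu$ on the Stone–Čech compactification $\beta S$, with $\|\nu\|=V$. We show that $\nu$ is concentrated on $S$. For $p\in S$, let $d_p$ be the continuous extension of $d(p,\cdot)$ to $\beta S$.

Fix $\varepsilon>0$. For each $j\ge1$, choose a Lipschitz $w$ on $S$ with $|w|\le1$ and $\mu(w)>V-\varepsilon2^{-j}$. As $F$ runs through the initial segments of a dense sequence in $S$, the functions
$$w_F=w\cdot(1-j\,d(\cdot,F))^+$$
converge pointwise to $w$ with bounded Lipschitz constants. So $\mu(w_F)>V-\varepsilon2^{-j}$ for some finite $F=F_j$. The extension of $w_F$ vanishes outside the compact set $K_j=\{\xi:\min_{p\in F_j}d_p(\xi)\le1/j\}$. Hence $|\nu|(\beta S\setminus K_j)<\varepsilon2^{-j}$, and $K=\bigcap_jK_j$ satisfies $|\nu|(\beta S\setminus K)\le\varepsilon$.

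If $\xi\in K$, choose $p_j\in F_j$ with $d_{p_j}(\xi)\le1/j$. Then $d(p_i,p_j)\le1/i+1/j$, so $p_j\to p\in S$ and $d_p(\xi)=0$. Any net in $S$ converging to $\xi$ therefore converges to $p$, and $\xi=p$. Thus $K\subset S$.

Since $\varepsilon$ was arbitrary, $\nu$ is a finite signed Borel measure on the Polish space $S$. Its total mass is $\mu(1)=0$.

**Step 4: $\mu$ is a convex series.** By the existence of optimal transport plans and Kantorovich–Rubinstein duality [V, Theorems 4.1 and 5.10], there is a positive measure $\Pi$ on $S\times S$ with marginals $\nu^+,\nu^-$ and
$$\int d(x,y)\,d\Pi=\sup_{g\in B}\int g\,d\nu=1.$$
For every $f\in D$, the continuous nonnegative function $d(x,y)-f(x)+f(y)$ has integral zero, so it vanishes on $\operatorname{supp}\Pi$. Thus $\operatorname{supp}\Pi$ consists of tight pairs. Off the diagonal, $\Pi$ is concentrated on the countable set $\Gamma$, and
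$$\mu=\sum_{(x,y)\in\Gamma}\Pi(\{(x,y)\})\,d(x,y)\,m_{xy}.$$
The coefficients sum to one. After discarding zero terms, Step 1 shows that this series has the required properties.

**Step 5: the partition.** Let $Q$ be the countable set consisting of $0$ and the first coordinates of the pairs in $\Gamma$. We claim that every sequence $(z_n)$ in $S$ has a subsequence that $\sigma$-converges to a point of $Q$.

By Step 4, the point $0$ and the coordinates of the pairs in $\Gamma$ form a dense subset of $S$. Since $\sigma\le2d$ and $0\in Q$, it suffices to treat the case $z_n\in\{a_n,b_n\}$ with $(a_n,b_n)\in\Gamma$.

Applying Lemma 4(iii) twice, pass to a subsequence with $e(s,a_n)\to0$ and $e(b_n,t)\to0$, where $s,t\in S$. Since $e(a_n,b_n)=0$, we get $e(s,t)=0$. For $f\in D$,
$$f(s)-f(t)\ge d(a_n,b_n)-e(s,a_n)-e(b_n,t),$$
so $f(s)-f(t)\ge2r$ and $s\neq t$. Hence $s\in Q$, and $\sigma(s,z_n)\le e(s,z_n)\le e(s,a_n)\to0$. This proves the claim.

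Enumerate $Q=\{q_1,q_2,\dots\}$, and let $U_j$ be the open $\sigma$-ball with centre $q_j$ and radius $\gamma2^{-j-1}$. Finitely many $U_j$ cover $S$, since otherwise a sequence $z_n\in S\setminus\bigcup_{j\le n}U_j$ would contradict the claim. Their $\sigma$-diameters sum to at most $\gamma$. Intersect them with $S$ and make them disjoint. ∎

## 5. Sufficiency of the two conditions

Assume (Cov) and (Flex), and fix $\varepsilon\in(0,1)$. Take $r$ from (Flex) for $\varepsilon/2$. Take a partition $C_1,\dots,C_N$ from Proposition 5 for $\gamma=\varepsilon r/8$, and put $\eta=\varepsilon r/(16N)$. Thus
$$\gamma+2N\eta=\varepsilon r/4.$$

Take $F$ from Lemma 4(ii) for $\eta/3$. By (F2), there is $\delta>0$ such that every $g\in B$ with $\mu(g)>1-\delta$ satisfies $g(t)-g(s)\le\rho(t,s)+\eta/3$ for all $s,t\in F$. Fix such a $g$. We will find $h\in D$ with $\|g-h\|_L\le\varepsilon$.

For $x,y\in S$, choose $s,t\in F$ with $e(x,t)<\eta/3$ and $e(s,y)<\eta/3$. Using $\rho(t,s)\le\rho(t,x)+\rho(x,y)+\rho(y,s)$, we obtain
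$$g(x)-g(y)\le d(x,t)+\rho(t,s)+d(s,y)+\eta/3\le\rho(x,y)+\eta.\tag{9}$$

Consider the graph on $M$ with three kinds of arcs $x\to y$:

* *$d$-arcs*, for all $x,y\in M$, of weight $d(x,y)-g(x)+g(y)\ge0$;
* *$\rho$-arcs*, for all $x,y\in S$, of weight $\rho(x,y)-g(x)+g(y)\ge-\eta$;
* *gaps*, for all $x,y\in M$, of weight $\varepsilon d(x,y)$.

If $w$ is a potential, then $\|w\|_L\le\varepsilon$, and $h=g+w$ belongs to $D$ by Lemma 3. Let $c(P)$ be the total weight of the arcs of $P$ that are not gaps. By Lemma 1, it remains to prove that $c(P)\ge-\varepsilon\ell(P)$ for every closed walk $P$.

**(a) If $P$ is closed and $\ell(P)\le r$, then $c(P)\ge-\varepsilon\ell(P)/2$.**

Let $u_i\to v_i$ be the arcs of $P$ that are not gaps. By $\rho\le d$, (5) and (Flex),
$$c(P)\ge\sum_i\rho(u_i,v_i)-\sum_i(g(u_i)-g(v_i))\ge(1-\varepsilon/2)T-T\ge-\varepsilon\ell(P)/2.$$

**(b) If $P$ is any walk with $\ell(P)\le r$, then $c(P)\ge-\varepsilon\ell(P)/2-\varepsilon r/4$.**

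Let $p_0,\dots,p_n$ be its vertices. If none lies in $S$, then $c(P)\ge0$. Otherwise, let $i_1$ be the first index with $p_{i_1}\in S$, and let $j_1$ be the last index such that $p_{j_1}$ lies in the same cell of the partition as $p_{i_1}$. Let $i_2$ be the first index after $j_1$ with $p_{i_2}\in S$, and continue in this way.

We obtain at most $N$ subwalks $P_k$, from $p_{i_k}$ to $p_{j_k}$, possibly without arcs. They are associated with different cells. Close $P_k$ by the $\rho$-arc $p_{j_k}\to p_{i_k}$, whose weight is at most $\sigma(p_{i_k},p_{j_k})+\eta$ by (9). Applying (a) and summing,
$$\sum_kc(P_k)\ge-\varepsilon\ell(P)/2-\gamma-N\eta.$$
Every $\rho$-arc of $P$ outside these subwalks starts at one of the indices $j_k$. So there are at most $N$ such arcs, and they contribute at least $-N\eta$. The remaining $d$-arcs have nonnegative weight. This proves (b).

**(c) If $\ell(P)>r$, then $c(P)\ge-\varepsilon\ell(P)$.**

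Cut $P$ immediately after the first gap at which the accumulated gap length exceeds $r$, and repeat on the remainder. This gives at most $\ell(P)/r+1\le2\ell(P)/r$ pieces. Each piece has gap length at most $r$ after deleting its final gap if necessary, and this deletion does not change $c$. By (b),
$$c(P)\ge-\frac{\varepsilon\ell(P)}2-\frac{2\ell(P)}r\cdot\frac{\varepsilon r}4=-\varepsilon\ell(P).$$

By (a) and (c), $\mu$ is an SSD point. Together with Section 3, Lemma 4 and Proposition 5, this proves the main assertions of Theorem A.

For assertion 1, let $M$ be uniformly discrete and take $0<r<\inf_{x\ne y}d(x,y)$. Then $T\le r$ forces the $v_i$ to be a permutation of the $u_i$. For any $f\in D$ we get $\sum_i\rho(u_i,v_i)\ge\sum_i(f(u_i)-f(v_i))=0$, so (Flex) is automatic. If $S$ is finite, (Cov) holds with the pairs $(s,s)$.

For assertion 2, note that a bounded uniformly separated subset of $M\times M$ is finite when $M$ is proper. ∎

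## 6. Fréchet points and tensor products

**Proof of Theorem B.** The number $\sigma(a,b)$ is the length of the interval $\{f(a)-f(b):f\in D\}$. So $\sigma\equiv0$ if and only if $D$ is one function up to constants. This is assertion 1.

Condition (Flex) with $k=1$ and $\varepsilon=1/2$ gives $\sigma(a,b)\ge d(a,b)$ whenever $d(a,b)\le r$. Thus, when $\sigma\equiv0$, (Flex) is equivalent to uniform discreteness. Assertion 2 now follows from Theorem A.

For assertion 3, let $f$ be the Gâteaux derivative, so that $e(a,b)=d(a,b)-f(a)+f(b)$. The largest and smallest 1-Lipschitz extensions of $f|_S$ belong to $D$, so both equal $f$. This says that
$$\inf_{s\in S}e(s,z)=\inf_{t\in S}e(z,t)=0\quad\text{for every }z\in M.\tag{10}$$
Clearly (Cov) implies the covering condition in assertion 3. Conversely, by (2), that condition gives Lemma 4(ii) with a finite set $F\subset M$. By (10) and the triangle inequality for $e$, we may replace $F$ by a finite subset of $S$, at the cost of doubling $\varepsilon$. So (Cov) holds. ∎

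The last argument also shows that, at Gâteaux points, the necessary condition of [ARZ, Proposition 3.6], in its precise form involving $f$, is sufficient.

For the rest of this section, let $\mu$ be a Fréchet point with derivative $f$, where $f(0)=0$. Then $M$ is uniformly discrete, so $S$ is countable. By (2), (10) and Lemma 4, $M$ is bounded, and statements (ii) and (iii) of Lemma 4 hold for points and sequences in all of $M$, still with $s,t\in S$.

**Lemma 6.** *Let $u:M\to\mathbb R$ satisfy $u(a_n)-u(b_n)\to0$ whenever $e(a_n,b_n)\to0$. Then $u$ is constant.*

*Proof.* Every sequence in $M$ has a subsequence $(z_n)$ with $e(s,z_n)\to0$ for some $s\in S$. So the closure of $u(M)$ equals the countable set $u(S)$.

If $u$ is not constant, choose $\alpha\notin\overline{u(M)}$ strictly between two values of $u$, and put $A=\{u>\alpha\}$. The numbers $u(a)-u(b)$ with $a\in A$ and $b\notin A$ are bounded away from zero. Hence there is $\gamma>0$ with $e(a,b)\ge\gamma$ and $e(b,a)\ge\gamma$ for all such $a,b$. That is, $|f(a)-f(b)|\le d(a,b)-\gamma$.

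It follows that $f\pm\gamma\mathbf 1_A\in B$. Their average is $f$, so both belong to $D$. This contradicts Gâteaux differentiability. ∎

**Proof of Theorem C.** We use Šmulyan's lemma [DGZ, Theorem I.1.4]: a unit vector $x$ is a Gâteaux (respectively, Fréchet) point with derivative $x^*$ if and only if $v_n^*\to x^*$ weak\* (respectively, in norm) whenever $\|v_n^*\|\le1$ and $v_n^*(x)\to1$.

Let $x^*$ be the derivative at $x$. The dual of $\mathcal F(M)\widehat\otimes_\pi X$ is the space of Lipschitz maps $G:M\to X^*$ with $G(0)=0$. For $\|G\|_L\le1$ and $w\in X$ with $\|w\|\le1$, put
$$G_w=\langle G(\cdot),w\rangle,\qquad u=G_w-x^*(w)f.$$
Then $\langle G,\mu\otimes x\rangle=\mu(G_x)$. For $a\ne b$, the functional $v^*=(G(a)-G(b))/d(a,b)$ has norm at most one, and
$$v^*(x)\ge1-\frac{e(a,b)}{d(a,b)}-\|G_x-f\|_L,\qquad u(a)-u(b)=d(a,b)\,(v^*-x^*)(w)+x^*(w)\,e(a,b).\tag{11}$$
Recall that $d(a,b)$ is bounded and bounded away from zero.

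*Gâteaux case.* Suppose that $\mu(G_x)=1$, so $G_x=f$. By (11) and Šmulyan's lemma, $u$ satisfies the hypothesis of Lemma 6. As $u(0)=0$, we get $u=0$ for every $w$. So $G=f(\cdot)x^*$ is the only norming functional of $\mu\otimes x$.

*Fréchet case.* Suppose that $\|G_n\|_L\le1$ and $\mu((G_n)_x)\to1$. Then $\|(G_n)_x-f\|_L\to0$. Take arbitrary $w_n$ in the unit ball of $X$, and let $u_n$ be the function associated with $G_n$ and $w_n$. By (11) and Šmulyan's lemma, for every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that
$$|u_n(a)-u_n(b)|\le\varepsilon\quad\text{whenever }n\ge n_0\text{ and }e(a,b)<\delta.\tag{12}$$

The sequence $(u_n)$ is uniformly bounded. By (12) and Lemma 6, each of its pointwise cluster points is zero. Hence $u_n\to0$ pointwise. There is a finite $F\subset S$ with $\min_{s\in F}e(s,z)<\delta$ for all $z\in M$, so (12) gives $\limsup_n\|u_n\|_\infty\le\varepsilon$.

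Since $\varepsilon$ and the $w_n$ were arbitrary, $G_n\to f(\cdot)x^*$ uniformly on $M$. By uniform discreteness, the convergence holds in Lipschitz norm. ∎

## 7. Examples

**(Cov) cannot be omitted.** Let $M=\mathbb N\cup\{0\}$ with $d(n,0)=1$ and $d(n,k)=2$ for distinct $n,k\ge1$. Let $\mu=\sum_n2^{-n}m_{n0}$, as in [ARZ, Example 3.4]. Then (Flex) holds and $\mu$ is a Gâteaux point. Every set $[s,t]_1$ is finite, so (Cov) fails. By contrast, in [ARZ, Example 3.7] the set $[x_1,0]_\varepsilon$ contains all but finitely many points, so Theorem B gives Fréchet differentiability at once.

**(Flex) cannot be omitted, or restricted to $k=1$.** Join vertices $x,y$ by an edge of length $1$. For each $n\ge1$, add a path $x,a_n,b_n,a_n',b_n',y$ with successive edge lengths $\frac13,r_n,\frac13,r_n,\frac13$, where $r_n=10^{-n}$. Let $M$ be the vertex set with the shortest path metric, and let $\mu=m_{xy}$. Then $M$ is complete and (Cov) holds.

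Functions that decrease along each path by the amounts $\frac13,\pm r_n,\frac13,\mp r_n,\frac13$ belong to $D$. So $\rho(u,v)=d(u,v)$ whenever $d(u,v)<1/3$, and the case $k=1$ of (Flex) holds. However, the two pairs $(b_n,a_n')$ and $(b_n',a_n)$ have $T=2r_n\to0$, while
$$\rho(b_n,a_n')+\rho(b_n',a_n)\le\tfrac13+\big(\tfrac13-1+\tfrac13\big)=0.$$
So $m_{xy}$ is not an SSD point, although every point of $M$ is isolated.

**Length spaces.** If $M$ is a length space, the unit sphere of $\mathcal F(M)$ has no SSD points. Otherwise Theorem A would give a tight pair $(x,y)$ with $x\ne y$. There are points $u$ arbitrarily close to $x$ with $d(u,y)<d(x,y)$. They satisfy $\rho(u,x)\le d(u,y)-d(x,y)<0$, contradicting (Flex).
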